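\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\wmu}{\widehat{\mu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\begin{center}
{\large\bf Exchangeability forces the invariant law of the uniform
split-merge chain to be Poisson--Dirichlet}\\[1.5em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of the theorem, conjectured by Vershik
and proved by Diaconis, Mayer-Wolf, Zeitouni and Zerner, that the uniform
split-merge chain has no invariant distribution other than the
Poisson--Dirichlet law with parameter $1$. Steps of the chain are encoded by
disjoint transpositions of sampled points, so any one of them may be regarded
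as the last. Together with the law of large numbers, this shows that the
permutations sampled from an invariant distribution are uniform. No
characters, moment estimates or couplings of Markov chains are needed.
\end{abstract}

\section{Introduction}

Consider the simplex
\[
 \Omega_1:=\Big\{p=(p_i)_{i\ge1}:\ p_1\ge p_2\ge\dots\ge0,\ \sum_ip_i=1\Big\}.
\]
One step of the {\it continuous coagulation-fragmentation} chain (CCF) on
$\Omega_1$ starts by drawing two independent indices $i,j$ with law $p$. When
$i\ne j$, the parts $p_i,p_j$ are replaced by their sum. When $i=j$, the part
$p_i$ is replaced by $Up_i$ and $(1-U)p_i$, where $U$ is an independent uniform
variable on $[0,1]$. The parts are then sorted. We write $K$ for the transition
kernel, and call a probability measure $\mu$ on $\Omega_1$ {\it CCF-invariant}
if $\mu K=\mu$.

Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$, and set
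$X_i:=U_i\prod_{j<i}(1-U_j)$. Sorting $(X_i)$ gives a random point of
$\Omega_1$, whose distribution is the {\it Poisson--Dirichlet law} $\wmu_1$.
Vershik's conjecture, settled in \cite{DMZZ}, is the uniqueness assertion in
the following statement.

\begin{theorem}[Diaconis, Mayer-Wolf, Zeitouni, Zerner]\label{main}
A probability measure $\mu$ on $\Omega_1$ is CCF-invariant if and only if
$\mu=\wmu_1$.
\end{theorem}

The purpose of this note is to prove Theorem~\ref{main} by elementary means.
We picture the parts of $p$ as circles and throw independent uniform points on
them. Sending each of the first $n$ points to the next one on its circle
defines a permutation $\sigma_n$, and it suffices to show that $\sigma_n$ is
uniform. There are three steps.
\begin{enumerate}
\item Invariance says that transposing two points and then deleting {\it both}
 has the same effect, in law, as just deleting them (Lemma~\ref{step}).
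\item The same is true if only {\it one} of the two is deleted
 (Proposition~\ref{one}). The reason is that, after many transpositions, a new
 point is indistinguishable from a randomly chosen transposed point.
\item By induction, any number of points may then be permuted arbitrarily
 before they are deleted. Permuting them uniformly makes the permutation of the
 remaining points uniform in the limit (Section~\ref{vershik}).
\end{enumerate}

Let us compare this with earlier work. The proof in \cite{DMZZ} combines an a
priori moment bound for invariant measures, a coupling with the random
transposition walk, and character estimates for the symmetric group. The
simplest previous proof that we know of is Schramm's \cite{Schramm}. He avoids
characters by coupling two copies of the CCF so as to create parts of equal
length. He then has to control the number and the sizes of the unmatched parts
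over time, with errors that depend on the small parts of the initial states.
Here the only information needed about small parts is that $\sum_ip_i=1$.

Our framework is that of Tsilevich \cite{Ts99,Ts01}, which rests on Kingman's
partition structures \cite{Kingman} and on the virtual permutations of Kerov,
Olshanski and Vershik \cite{KOV}. The two lemmas of Section~\ref{sampled} are
known from this theory. Tsilevich also attached a Markov operator to every
finite permutation, $K$ being that of a transposition, and proved that only
$\wmu_1$ is invariant under the whole family. The end of Step~3 amounts to a
proof of that theorem. Gnedin and Kerov \cite{GK} and Pitman \cite{Pitman}
proved uniqueness for related chains on ordered partitions, and the move in
Step~2, which always involves one distinguished part, is of the kind considered
in \cite{GK}. Products of a permutation with many disjoint transpositions also
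occur in the random gluing of polygons, where Poisson--Dirichlet limits were
obtained in \cite{Gamburd,CP,BCP}. What we believe to be new is Step~2, which
derives the stronger invariance from invariance under $K$ alone. None of the
results just quoted is used without proof.

We do not address rates of convergence, or the variants of the chain in
\cite{MZZ} that preserve Poisson--Dirichlet laws with other parameters.

\section{Sampled permutations and the CCF}\label{sampled}

\subsection{Preliminaries}

Let $I_n:=\{1,\dots,n\}$. For a finite set of labels $A\subset\NN$, let $S_A$
be its permutation group, and let $S_n:=S_{I_n}$. Products are compositions,
$\rho g=\rho\circ g$. If $B\subset A$, we regard $S_B$ as the subgroup of $S_A$
that fixes $A\setminus B$ pointwise.

For $\rho\in S_A$, let $[\rho]_B\in S_B$ be obtained by deleting the labels
outside $B$ from the cycles of $\rho$. Thus $[\rho]_B(j)$ is the first of
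$\rho(j),\rho^2(j),\dots$ to lie in $B$. We abbreviate $[\rho]_{I_k}$ to
$[\rho]_k$. For $C\subset B\subset A$ and $h\in S_B$,
\begin{equation}\label{rules}
 [[\rho]_B]_C=[\rho]_C,\qquad [\rho h]_B=[\rho]_B\,h,\qquad
 [h\rho]_B=h\,[\rho]_B .
\end{equation}
The first rule is clear. The other two hold because $h$ fixes every label that
an orbit visits between two visits to $B$.

Now let $\mu$ be any probability measure on $\Omega_1$, and let $p$ have law
$\mu$. Take disjoint oriented circles, the $i$-th of length $p_i$, one for each
positive part. Given $p$, let $x_1,x_2,\dots$ be independent points, uniform
with respect to length on the union of the circles. They are a.s.\ distinct.
Define $\sigma_A\in S_A$ by letting $\sigma_A(j)$ be the label of the first
point of $(x_l)_{l\in A}$ that one meets on moving forward from $x_j$. (This is
$j$ itself if no other such point shares its circle.) Put
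$\sigma_n:=\sigma_{I_n}$. Unless otherwise stated, probabilities include the
average over $p$.

Clearly $[\sigma_A]_B=\sigma_B$. Moreover the points are exchangeable, so
renaming the labels by a bijection $A\to A'$ turns $\sigma_A$ into a
permutation with the law of $\sigma_{A'}$.

Let $N_i(n)$ count those of $x_1,\dots,x_n$ that lie on the $i$-th circle.
Since the $p_i$ and the $N_i(n)/n$ both sum to $1$, the law of large numbers
and dominated convergence give
\begin{equation}\label{lln}
 \Delta_n:=\sum_i\Big|p_i-\frac{N_i(n)}n\Big|
 =2\sum_i\Big(p_i-\frac{N_i(n)}n\Big)^+\longrightarrow0\qquad\mbox{a.s.}
\end{equation}
As $\Delta_n\le2$, also $\eps_n:=E\Delta_n\to0$.

\begin{lemma}\label{PD}
$\mu=\wmu_1$ if and only if $\sigma_n$ is uniform on $S_n$ for every $n$.
\end{lemma}

\begin{proof}
By (\ref{lln}), the sorted cycle lengths of $\sigma_n$, divided by $n$,
converge a.s.\ to $p$. Hence the laws of the $\sigma_n$ determine $\mu$, and it
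is enough to show, by induction on $n\ge1$, that they are uniform when
$\mu=\wmu_1$.

We may use the unsorted lengths $X_1,X_2,\dots$. A given $m$-element subset of
$I_n$ is the set of labels on the first circle with probability
$\int_0^1u^m(1-u)^{n-m}du=m!\,(n-m)!/(n+1)!$. Given this event, these labels
are in uniform cyclic order. Independently, the others are sampled from
$(X_i/(1-X_1))_{i\ge2}$, which is a copy of $(X_i)_{i\ge1}$ independent of
$X_1$. Fix $\rho\in S_n$ and let $q:=P(\sigma_n=\rho)$. On
$\{\sigma_n=\rho\}$ the first circle carries either no label or one cycle $c$
of $\rho$, so the induction hypothesis yields
\[
 q=\frac q{n+1}+\sum_c\frac{|c|!\,(n-|c|)!}{(n+1)!}\cdot
 \frac1{(|c|-1)!\,(n-|c|)!}=\frac q{n+1}+\frac n{(n+1)!}\,.
\]
Thus $q=1/n!$.
\end{proof}

\subsection{One step of the CCF}

\begin{lemma}\label{step}
Let $a,b\in A$ be distinct and let $B=A\setminus\{a,b\}$. Then
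$[\sigma_A\,(a\ b)]_B$ has the law that $\sigma_B$ has when $\mu$ is replaced
by $\mu K$.
\end{lemma}

\begin{proof}
Cut the circles at $x_a$ and $x_b$ and reglue them crosswise, so that a
traveller arriving at either point goes on from the other. The indices of the
circles containing $x_a$ and $x_b$ are independent with law $p$. If they
differ, the two circles become one. If they agree, the circle falls into two,
formed by the arcs from $x_a$ to $x_b$ and from $x_b$ to $x_a$, and the first
arc is a uniform fraction of the whole. So the sorted new lengths have law
$\mu K$. Given $p,x_a,x_b$, the points $(x_j)_{j\in B}$ are independent and
uniform on the new circles.

It remains to identify the permutation these points define. A traveller who
arrives at the point labelled $j\in A$ leaves from the one labelled
$(a\ b)(j)$, and next arrives at the one labelled $\sigma_A((a\ b)(j))$.
Recording only the labels in $B$ gives $[\sigma_A\,(a\ b)]_B$.
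\end{proof}

Suppose that $\mu$ is CCF-invariant. Then $[\sigma_A\,(a\ b)]_B\eqd\sigma_B$,
where $\eqd$ denotes equality in law. For $h\in S_B$ and $C\subset B$ it
follows from (\ref{rules}) that
\begin{equation}\label{drop}
 [\sigma_A\,(a\ b)\,h]_C=\big[[\sigma_A\,(a\ b)]_B\,h\big]_C
 \eqd[\sigma_B\,h]_C .
\end{equation}
In words, a transposition may be dropped, along with its two labels, if these
labels occur in no other factor and are deleted at the end.

\section{Deleting only one of the transposed points}\label{key}

The heart of the proof is the following strengthening of invariance.

\begin{proposition}\label{one}
Let $\mu$ be CCF-invariant, let $a,b\in A$ be distinct and let
$B=A\setminus\{b\}$. Then $[\sigma_A\,(a\ b)]_B\eqd\sigma_B$.
\end{proposition}

We shall need the fact, valid for every $\mu$, that the successor of a new
point is almost a uniformly chosen old point.

\begin{lemma}\label{succ}
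Let $J:=\sigma_{n+1}(n+1)$. On an enlarged probability space there is a uniform
element $J'$ of $I_n$, independent of $\sigma_n$, such that
$P(J\ne J')\le\eps_n$.
\end{lemma}

\begin{proof}
Condition on $p$, on $\sigma_n$, and on which circle contains each of
$x_1,\dots,x_n$, but not on the positions of these points. The point $x_{n+1}$
falls on the $i$-th circle with probability $p_i$. If it does and $N_i(n)=0$,
then $J=n+1$. If it does and $N_i(n)>0$, then its successor is equally likely
to be any of the $N_i(n)$ old points there, because independent uniform points
on a circle are in uniform cyclic order. The $\ell^1$ distance between the
conditional law of $J$ and the uniform law on $I_n$ is therefore
\[
 \sum_{i:\,N_i(n)>0}N_i(n)\Big|\frac{p_i}{N_i(n)}-\frac1n\Big|
 +\sum_{i:\,N_i(n)=0}p_i=\Delta_n .
\]
So we can choose $J'$ conditionally uniform on $I_n$, and different from $J$
with conditional probability $\Delta_n/2$.
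\end{proof}

\begin{proof}[Proof of Proposition~\ref{one}]
After renaming labels, $A=I_{k+2}$, $a=k+1$ and $b=k+2$ for some $k\ge0$. Fix
$\pi\in S_{k+1}$. We must show the equality of
\[
 \alpha:=P(\sigma_{k+1}=\pi)\qquad\mbox{and}\qquad
 \beta:=P\big([\sigma_{k+2}\,(k{+}1\ \ k{+}2)]_{k+1}=\pi\big).
\]
Let $t\ge1$, $n:=k+2t$, and
\[
 \tau:=(k{+}1\ \ k{+}2)(k{+}3\ \ k{+}4)\cdots(n{-}1\ \ n),
\]
a product of $t$ commuting transpositions. For $j>k$, let
$\langle\rho\rangle_j\in S_{k+1}$ stand for $[\rho]_{I_k\cup\{j\}}$ with the
label $j$ renamed $k+1$. We claim that
\begin{align}
 &P\big(\langle\sigma_{n+1}\tau\rangle_{n+1}=\pi\big)=\alpha,\label{new}\\
 &P\big(\langle\sigma_n\tau\rangle_j=\pi\big)=\beta
   &&\mbox{for each } k<j\le n,\label{old}\\
 &\langle\sigma_{n+1}\tau\rangle_{n+1}=\langle\sigma_n\tau\rangle_J
   &&\mbox{on the event }\{k<J\le n\}.\label{same}
\end{align}

\noindent{\bf Proof of (\ref{new}):} Drop all $t$ transpositions, one at a
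time, by (\ref{drop}). This leaves $\sigma_{I_k\cup\{n+1\}}$. Now rename $n+1$
as $k+1$.

\smallskip\noindent{\bf Proof of (\ref{old}):} Let $j':=\tau(j)$. Write
$(j\ j')$ as the last factor of $\tau$, and drop the other $t-1$ factors by
(\ref{drop}). This leaves $[\sigma_{I_k\cup\{j,j'\}}\,(j\ j')]_{I_k\cup\{j\}}$.
Now rename $j,j'$ as $k+1,k+2$.

\smallskip\noindent{\bf Proof of (\ref{same}):} Since $\tau$ fixes $n+1$, the
permutation $\rho:=\sigma_{n+1}\tau$ sends $n+1$ to $J$. These two labels are
thus adjacent in a cycle of $\rho$, and neither is in $I_k$. Keeping one or the
other gives the same result up to its name, that is,
$\langle\rho\rangle_{n+1}=\langle\rho\rangle_J$. By (\ref{rules}), the right
side is unchanged when $\rho$ is replaced by $[\rho]_n=\sigma_n\tau$.

\smallskip
To conclude, take $J'$ from Lemma~\ref{succ}. By (\ref{same}), the events
\[
 \{\langle\sigma_{n+1}\tau\rangle_{n+1}=\pi\}\qquad\mbox{and}\qquad
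 \{J'>k,\ \langle\sigma_n\tau\rangle_{J'}=\pi\}
\]
agree on $\{J=J'>k\}$. The first has probability $\alpha$ by (\ref{new}). The
second has probability $(1-k/n)\beta$ by (\ref{old}), as $J'$ is independent of
$\sigma_n$. Hence
\[
 \big|\alpha-(1-k/n)\beta\big|\le\eps_n+k/n,
\]
and letting $t\to\infty$ gives $\alpha=\beta$.
\end{proof}

\section{Proof of Vershik's conjecture}\label{vershik}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mu$ be CCF-invariant and fix $k\ge1$. By Lemma~\ref{PD}, it suffices to
show that $\sigma_k$ is uniform. For $n\ge k$, let $H_n$ be the subgroup of
$S_n$ fixing each of $1,\dots,k$. Let $G$ be uniform on $H_n$ and independent
of $\sigma_n$, and let $D_n:=\{\sigma_n(j)>k\mbox{ for all }j\le k\}$. We show
that
\begin{align}
 &[\sigma_ng]_k\eqd\sigma_k\quad\mbox{for every }g\in H_n,\label{allg}\\
 &P\big([\sigma_nG]_k=\pi\ \big|\ \sigma_n\big)=1/k!\quad
   \mbox{on $D_n$, for every }\pi\in S_k.\label{unif}
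\end{align}
The points $x_1,\dots,x_k$ cut their circles into $k$ arcs of positive length,
and a.s.\ each arc eventually receives a further point. So $P(D_n)\to1$, and
(\ref{allg}) and (\ref{unif}) give, as required,
\[
 \big|P(\sigma_k=\pi)-1/k!\big|=\big|P([\sigma_nG]_k=\pi)-1/k!\big|
 \le1-P(D_n)\longrightarrow0 .
\]

\noindent{\bf Proof of (\ref{allg}):} We use induction on $n$, the case $n=k$
being trivial. For $n>k$, put $a:=g(n)$ and write $g=(a\ n)\,g'$ with
$g'\in H_{n-1}$, where $(n\ n)$ means the identity. Then
$[\sigma_n\,(a\ n)]_{n-1}\eqd\sigma_{n-1}$, trivially if $a=n$ and by
Proposition~\ref{one} otherwise. Therefore, by (\ref{rules}),
\[
 [\sigma_ng]_k=\big[[\sigma_n\,(a\ n)]_{n-1}\,g'\big]_k
 \eqd[\sigma_{n-1}\,g']_k\eqd\sigma_k .
\]

\noindent{\bf Proof of (\ref{unif}):} Given $\sigma_n$, the product
$\sigma_nG$ is uniform on the set of all $\rho\in S_n$ that agree with
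$\sigma_n$ on $I_k$. On $D_n$, this set is preserved by $\rho\mapsto h\rho$ for
each $h\in S_k$, because $h$ fixes $\sigma_n(1),\dots,\sigma_n(k)$. Since
$[h\rho]_k=h\,[\rho]_k$, the conditional law of $[\sigma_nG]_k$ is invariant
under left multiplication by $S_k$, and so is uniform. This completes the proof
that $\mu=\wmu_1$.

\smallskip
Conversely, let $\mu=\wmu_1$. By Lemma~\ref{PD}, $\sigma_{k+2}$ is uniform, so
$\sigma_{k+2}\,(k{+}1\ \ k{+}2)$ has the same law as $\sigma_{k+2}$. Delete the
last two labels and apply Lemma~\ref{step}: the permutation $\sigma_k$ is
uniform under $\wmu_1K$ as well. As $k$ is arbitrary, Lemma~\ref{PD} gives
$\wmu_1K=\wmu_1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCP} T.~Budzinski, N.~Curien and B.~Petri, Universality for random
 surfaces in unconstrained genus, arXiv:1902.01308 (2019).
\bibitem{CP} S.~Chmutov and B.~Pittel, On a surface formed by randomly gluing
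 together polygonal discs, {\it Adv. Appl. Math.} {\bf 73} (2016), pp.~23--42.
\bibitem{DMZZ} P.~Diaconis, E.~Mayer-Wolf, O.~Zeitouni and M.~P.~W.~Zerner, The
 Poisson--Dirichlet law is the unique invariant distribution for uniform
 split-merge transformations, {\it Ann. Probab.} {\bf 32} (2004),
 pp.~915--938.
\bibitem{Gamburd} A.~Gamburd, Poisson--Dirichlet distribution for random Belyi
 surfaces, {\it Ann. Probab.} {\bf 34} (2006), pp.~1827--1848.
\bibitem{GK} A.~Gnedin and S.~Kerov, A characterization of GEM distributions,
 {\it Combin. Probab. Comput.} {\bf 10} (2001), pp.~213--217.
\bibitem{KOV} S.~Kerov, G.~Olshanski and A.~Vershik, Harmonic analysis on the
 infinite symmetric group. A deformation of the regular representation,
 {\it C. R. Acad. Sci. Paris S\'er. I} {\bf 316} (1993), pp.~773--778.
\bibitem{Kingman} J.~F.~C.~Kingman, The representation of partition structures,
 {\it J. London Math. Soc.} (2) {\bf 18} (1978), pp.~374--380.
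\bibitem{MZZ} E.~Mayer-Wolf, O.~Zeitouni and M.~P.~W.~Zerner, Asymptotics of
 certain coagulation-fragmentation processes and invariant Poisson--Dirichlet
 measures, {\it Electron. J. Probab.} {\bf 7} (2002), paper no.~8, pp.~1--25.
\bibitem{Pitman} J.~Pitman, Poisson--Dirichlet and GEM invariant distributions
 for split-and-merge transformations of an interval partition,
 {\it Combin. Probab. Comput.} {\bf 11} (2002), pp.~501--514.
\bibitem{Schramm} O.~Schramm, Compositions of random transpositions,
 {\it Israel J. Math.} {\bf 147} (2005), pp.~221--243.
\bibitem{Ts99} N.~V.~Tsilevich, Stationary random partitions of positive
 integers, {\it Theory Probab. Appl.} {\bf 44} (2000), pp.~60--74.
\bibitem{Ts01} N.~V.~Tsilevich, On the simplest split-merge operator on the
 infinite-dimensional simplex, PDMI preprint 03/2001, arXiv:math/0106005.
\end{thebibliography}

\end{document}
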